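\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[$t$-Representable Sums of Several Sets]{A Kneser-Type Theorem for $t$-Representable Sums of Several Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,\ldots,A_n$ be finite subsets of an abelian group, let $N_i$ be the set of elements having at least $i$ representations $a_1+\ldots+a_n$ with $a_j\in A_j$, and let $s=t^{1/(n-1)}$. If $|A_j|\geq s$ for all $j$, we prove that either
$$\sum_{i=1}^t|N_i|\geq t\sum_{j=1}^n|A_j|-\frac43(n-1)ts,$$
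or there are a subgroup $H$ with $|H|>s$ and subsets $A'_j\subseteq A_j$, obtained by deleting fewer than $16ns$ elements in all, such that
$$A'_1+\ldots+A'_n+H\subseteq N_t\quad\mbox{ and }\quad\sum_{i=1}^t|N_i|\geq t\sum_{j=1}^n|A_j|-(n-1)t|H|.$$
This extends theorems of Grynkiewicz and of Grynkiewicz and Wang from two summands to any number. For large sets, and with $O_n(s)$ deletions allowed, we lower the coefficient $\frac43(n-1)$ to $n+O(1)$. It cannot be lowered to $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A_1,\ldots,A_n$ are $n\geq 2$ finite, nonempty subsets of an abelian group $G$. For $x\in G$, we write $r(x)$ for the number of tuples $(a_1,\ldots,a_n)\in A_1\times\ldots\times A_n$ with sum $x$, and
$$N_i=\{x\in G\mid r(x)\geq i\}$$
for the set of \emph{$i$-representable sums}. Given an integer $t\geq 1$, we call
\begin{equation}\label{def-d}
d=\sum_{j=1}^n|A_j|-\frac1t\sum_{i=1}^t|N_i|
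\end{equation}
the \emph{deficiency} of the sets. A union of cosets of a subgroup $H$ is called \emph{$H$-periodic}. The \emph{stabilizer} of $X\subseteq G$ is the subgroup $\{g\in G\mid g+X=X\}$, and $X$ is \emph{aperiodic} when its stabilizer is trivial.

Two classical results control the deficiency, and both hold for any number of summands. Kneser's Theorem \cite{Kneser}\cite{book} treats $t=1$ in every abelian group, while Pollard's Theorem \cite{Pollard1}\cite{Pollard2} treats every $t$ in groups of prime order.

\begin{theirtheorem}[Kneser's Theorem]
If $H$ is the stabilizer of $A_1+\ldots+A_n$, then
$$|A_1+\ldots+A_n|\geq \sum_{j=1}^n|A_j+H|-(n-1)|H|.$$
\end{theirtheorem}

\begin{theirtheorem}[Pollard's Theorem]
Let $p$ be prime. Among subsets $A_1,\ldots,A_n$ of $\Z/p\Z$ with prescribed cardinalities, $\sum_{i=1}^t|N_i|$ is minimized by arithmetic progressions with a common difference.
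\end{theirtheorem}

For two summands, Green and Ruzsa \cite{GR} and Hamidoune and Serra \cite{HS} proved forms of Pollard's inequality in general abelian groups, with error terms depending on the orders of subgroups. Grynkiewicz \cite[Theorem 1.1]{Gry} obtained a structure theorem in the manner of Kneser, valid when $d\geq 2t$. Its hypothesis was relaxed in \cite{book}, and then further by Grynkiewicz and Wang \cite{GW}, whose version is the following.

\begin{theirtheorem}\label{thm-GW}
Let $n=2$ and $|A_1|,\,|A_2|\geq t\geq 2$. If
$$\sum_{i=1}^t|N_i|<t|A_1|+t|A_2|-\frac43t^2+\frac23t,$$
then there are $A'_j\subseteq A_j$ with $l:=|A_1\setminus A'_1|+|A_2\setminus A'_2|\leq t-1$, with $A'_1+A'_2=N_t$, and with
\begin{equation}\label{GW-bound}
\sum_{i=1}^t|N_i|\geq t|A_1|+t|A_2|-t^2-(t-l)(|H|-\rho-t)\geq t|A_1|+t|A_2|-t|H|.
\end{equation}
Here $H$ is the stabilizer of $N_t$ and $\rho=\sum_{j}(|A'_j+H|-|A'_j|)$.
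\end{theirtheorem}

Unlike the two theorems it connects, this result is confined to $n=2$, and we know of no earlier version for more summands. It cannot simply be iterated. The elements it discards from a partial sum are not elements of the original sets, and it says nothing about those steps of an iteration where its hypothesis fails. Even the order of magnitude changes: for long arithmetic progressions, $d$ has order $nt^{1/(n-1)}$ rather than $t$. Our first result removes the restriction to two summands, at this smaller order of magnitude.

\begin{theorem}\label{thm-main}
Let $n\geq 2$, let $t\geq 1$, let $s=t^{1/(n-1)}$, and let $A_1,\ldots,A_n$ be finite subsets of an abelian group $G$ with $|A_j|\geq s$ for all $j$. Then either
\begin{equation}\label{bound-main}
\sum_{i=1}^t|N_i|\geq t\sum_{j=1}^n|A_j|-\frac43(n-1)ts,
\end{equation}
or there are a finite subgroup $H$ with $|H|>s$ and subsets $A'_j\subseteq A_j$ such that
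\begin{gather}
l:=\sum_{j=1}^n|A_j\setminus A'_j|<16ns,\label{few-deleted}\\
A'_1+\ldots+A'_n+H\subseteq N_t,\quad\mbox{ and}\label{inclusion}\\
\sum_{i=1}^t|N_i|\geq t\sum_{j=1}^n|A_j|-(n-1)t|H|.\label{bound-H}
\end{gather}
\end{theorem}

For $n=2$, the proof gives $l<t$, which forces equality in (\ref{inclusion}). That case is just Theorem \ref{thm-GW} without its lower order term, and Theorem \ref{thm-GW} is an input to our argument. The new content is in $n\geq 3$.

To see what (\ref{inclusion}) says about the sets, suppose no $A'_j$ is empty, as is automatic when all $|A_j|\geq 16ns$. We may enlarge $H$ to the stabilizer of $W=A'_1+\ldots+A'_n+H$. Since $|N_t|\leq\sum_j|A_j|-d$, Kneser's Theorem gives
$$|N_t\setminus W|+\sum_{j=1}^n|(A'_j+H)\setminus A'_j|\leq (n-1)|H|+l-d.$$
So all the summands, and $N_t$ as well, are close to being periodic under one and the same subgroup.

The factor $\frac43$ in (\ref{bound-main}) comes from Theorem \ref{thm-GW}. Our second result shows that it need not be paid for every summand.

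\begin{theorem}\label{thm-sharp}
There are an absolute constant $C$ and numbers $C(n)$, depending only on $n$, with the following property. In the setting of Theorem \ref{thm-main}, suppose $|A_j|>C(n)s$ for all $j$. Then either
\begin{equation}\label{bound-sharp}
\sum_{i=1}^t|N_i|\geq t\sum_{j=1}^n|A_j|-(n+C)ts,
\end{equation}
or there are a finite subgroup $H$ with $|H|\geq d/(n+C)>s$ and subsets $A'_j\subseteq A_j$ that satisfy $\sum_j|A_j\setminus A'_j|\leq C(n)s$ and (\ref{inclusion}).
\end{theorem}

The next three examples show, in turn, that the coefficient $n+C$ is optimal up to the additive constant, that (\ref{few-deleted}) is optimal up to an absolute factor, and that equality in (\ref{inclusion}) is special to $n=2$. Intervals in them are intervals of integers.

\medskip

\emph{Example 1:} (For $n=2$, this comes from \cite[Example 1]{Gry}.) Let $G=\Z\times K$, where $k=|K|$ is divisible by $n+1$. Let $A_j=[1,m]\times K$ for all $j$, with $m\geq 2$, and let $t=\frac{2n}{n+1}k^{n-1}$. We have $r=k^{n-1}<t$ on the two extreme $K$-cosets of the sumset, and $r\geq nk^{n-1}\geq t$ on the others. Hence
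$$d=(n+1)k-\frac{2k^n}{t}=c_ns,\quad\mbox{ where }\quad c_n=\frac{n^2-1}{n}\left(\frac{n+1}{2n}\right)^{1/(n-1)}.$$
As $(1+1/n)^n>2$, we have $c_n>n-1$. Every finite subgroup of $G$ has order at most $k<s$, so the coefficient of $ts$ in (\ref{bound-main}) or (\ref{bound-sharp}) cannot be made smaller than $c_n$.

\medskip

\emph{Example 2:} Let $G=\Z\times K$, let $Z\subseteq K$ with $k=|K|=2^{10}|Z|$, and let $s=k/4$ and $m\geq n$. Take $A_1=[-m,0]\times K$, and $A_j=A_1\cup(\{1\}\times Z)$ for $j\geq 2$. For $i\geq 1$, there are at most $4^{n-1}$ choices of first coordinates with sum $i$, and each uses $Z$ at least $i$ times. Thus $r\leq 2^{4(n-1)-10i}t$ on $\{i\}\times K$, and
$$d\geq (n-1)k-k\int_0^\infty\min\{1,2^{4(n-1)-10x}\}\,dx\geq 0.45(n-1)k>\frac43(n-1)s.$$
Moreover, every element of $N_t$ has first coordinate less than $(n-1)/2$. Lowering the largest first coordinate of a summand by one costs at least $|Z|$ deletions, so (\ref{inclusion}) requires $l>(n-1)s/512$.

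\medskip

\emph{Example 3:} Let $n\geq 3$ and $G=\Z\times\Z/p\Z$, where $p$ is prime and $p>2m\geq 2t$. Take $A_1=A_2=\{0\}\times[1,m]$, and $A_j=(\{0\}\times\Z/p\Z)\cup\{(1,0)\}$ for $j\geq 3$. Then $N_t$ consists of $n-2$ full cosets and a nonempty proper part of one more, so it is aperiodic. Yet $d=t+n-2$, which for large $t$ is far beyond $\frac43(n-1)s$.

\medskip

We have not determined the best coefficient exactly. It may well be the number $c_n$ from Example 1.

The lower bounds on $|A_j|$ can be dropped at the price of a constant depending on $n$. The only condition that remains is $t\leq|A_2|\cdots|A_n|$, without which $N_t$ is empty.

\begin{theorem}\label{thm-all-sizes}
Let $|A_1|\geq\ldots\geq|A_n|\geq 1$ and $1\leq t\leq|A_2|\cdots|A_n|$. Define the real number $s$ by $1\leq s\leq |A_2|$ and $t=\prod_{j=2}^n\min\{|A_j|,s\}$. Then either $d\leq(32n)^ns$, or there are a finite subgroup $H$ and subsets $A'_j\subseteq A_j$ that satisfy (\ref{inclusion}), (\ref{bound-H}) and
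$$|A_j\setminus A'_j|<\frac12\min\{|A_j|,\,(32n)^{n-1}s\}\quad\mbox{ for all }j.$$
\end{theorem}

For fixed $n$, this threshold has the right order for all cardinalities and all $t\geq 2$. Indeed, if $A_j=[0,|A_j|-1]\subseteq\Z$, then $r(y-1)\leq ty/s$ for integers $1\leq y\leq s$. Hence $d\geq n-1+(s-1)/2$, and (\ref{bound-H}) fails for the only finite subgroup of $\Z$.

Finally, the method yields a removal lemma. The general arithmetic removal lemma of Green \cite{Green} (see also \cite{KSV}) is proved by regularity methods and has very weak bounds. When the densities of the sets add up to more than $1$, the bounds become polynomial.

\begin{corollary}\label{cor-removal}
Let $A_1,\ldots,A_k$ be $k\geq 3$ subsets of a finite abelian group $G$, let $\delta=\sum_j|A_j|-|G|$, and let $0<s\leq\delta/(3k)$. If $a_1+\ldots+a_k=0$ has at most $\frac12\delta s^{k-2}$ solutions with $a_j\in A_j$, then all of them can be destroyed by deleting fewer than $17ks$ elements from the sets.
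\end{corollary}

The exponent is optimal: if $A_1=G$ and $|A_3|=\ldots=|A_k|=m\leq|A_2|$, there are at most $\delta m^{k-2}$ solutions, and $m$ deletions are needed.

\section{The Proof of Theorems \ref{thm-main} and \ref{thm-all-sizes}}

We work with \emph{weights}, meaning finitely supported functions $f:G\rightarrow\R_{\geq 0}$. For $X\subseteq G$, write $X^c=G\setminus X$, let $\one_X$ be its indicator function, and put
$$f(X)=\sum_{x\in X}f(x),\qquad \|f\|=f(G),\qquad \mu(f)=\sum_{x\in G}\min\{f(x),1\}.$$
As usual, $(f*g)(x)=\sum_yf(y)g(x-y)$. If $\|f\|\geq u>0$, then $f*g/u$ dominates $(f/\|f\|)*\min\{g,1\}$, which is bounded by $1$ and has total weight $\mu(g)$. Therefore
\begin{equation}\label{trivial}
\mu(f*g/u)\geq\mu(g)\quad\mbox{ whenever }\|f\|\geq u>0.
\end{equation}

We begin by transferring Theorem \ref{thm-GW} to weights. It matters later that the weights may exceed $1$, and that (a) below bounds their full, untruncated values. The count of new sums used for (a) and (d) is adapted from \cite[Lemma 2.2 and STEP 1]{Gry}.

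\begin{lemma}\label{lem-two}
Let $u>0$, let $f$ and $g$ be weights with $\|f\|,\,\|g\|\geq u$, and suppose
$$\lambda:=\mu(f)+\mu(g)-\mu(f*g/u)>\frac43u.$$
Then there are a finite subgroup $H$, finite nonempty $H$-periodic sets $X$ and $Y$, and a real number $\eta$ with $\lambda\leq\eta\leq|H|$, such that
\begin{enumerate}
\item[(a)] $f(X^c)+g(Y^c)<u$;
\item[(b)] $\bigl(|X|-\mu(f\one_X)\bigr)+\bigl(|Y|-\mu(g\one_Y)\bigr)=|H|-\eta$;
\item[(c)] $f*g\geq\eta$ on $X+Y$, and $|X+Y|\geq|X|+|Y|-|H|$;
\item[(d)] $\mu(f*g/\eta)\geq\mu(f)+\mu(g)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1=\min\{f,1\}$ and $g_1=\min\{g,1\}$. By (\ref{trivial}), we have $\|f_1\|,\,\|g_1\|\geq\lambda>u$. Also $\lambda_1:=\|f_1\|+\|g_1\|-\mu(f_1*g_1/u)\geq\lambda$. We first find finite nonempty $H$-periodic sets $X$ and $Y$, with $H$ the stabilizer of $X+Y$, such that
\begin{equation}\label{first-goal}
\begin{aligned}
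l&:=f_1(X^c)+g_1(Y^c)\leq u,\\
\eta&:=|H|-(|X|-f_1(X))-(|Y|-g_1(Y))\geq\lambda_1.
\end{aligned}
\end{equation}

Suppose $ku$ and all values of $kf_1$ and $kg_1$ are integers, for some integer $k\geq 2$. In $G\times(\Z/k\Z)^2$, with residues represented by $0,\ldots,k-1$, let
$$A_1=\{(x,i,j)\mid i<kf_1(x)\},\qquad A_2=\{(x,i,j)\mid j<kg_1(x)\},\qquad t=k^2u.$$
Then $|A_1|=k^2\|f_1\|$ and $|A_2|=k^2\|g_1\|$, and $(x,i,j)$ has exactly $k^2(f_1*g_1)(x)$ representations. So the deficiency is $k^2\lambda_1>\frac43t$, and Theorem \ref{thm-GW} applies. The stabilizer of $N_t$ has the form $\widetilde H=H\times(\Z/k\Z)^2$. Let $X$ and $Y$ be the projections of $A'_1+\widetilde H$ and $A'_2+\widetilde H$ to $G$. The first inequality in (\ref{GW-bound}) gives $|\widetilde H|-\rho\geq k^2\lambda_1$. Since $k^2l\leq|A_1\setminus A'_1|+|A_2\setminus A'_2|$ and $k^2\eta\geq|\widetilde H|-\rho$, we obtain (\ref{first-goal}).

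In general, approximate $u$, $f_1$ and $g_1$ by rational data with the same supports. Each resulting set $X+Y$ lies in the sum of the two supports, and each $H$-coset in $X$ or $Y$ meets the corresponding support. Thus only finitely many triples $(H,X,Y)$ occur, and one that occurs infinitely often satisfies (\ref{first-goal}).

Now (b) holds by definition. If $x\in X$ and $y\in Y$, then
$$(f*g)(x+y)\geq\sum_{z\in H}\bigl(f_1(x+z)+g_1(y-z)-1\bigr)\geq\eta.$$
With Kneser's Theorem, this gives (c), and hence
\begin{equation}\label{size-XY}
\mu(f)+\mu(g)-l-\eta\leq|X+Y|\leq\mu(f)+\mu(g)-\lambda.
\end{equation}

Let $x\notin X$. If $x+Y\subseteq X+Y$, then Kneser's Theorem for $X\cup\{x\}$ and $Y$ gives $|X+Y|\geq|X|+|Y|\geq\mu(f)+\mu(g)-u$, contrary to (\ref{size-XY}). So $x+Q$ is disjoint from $X+Y$ for some $H$-coset $Q\subseteq Y$, and $g_1(Q)\geq\eta$ by (b). The same holds with the roles of $X$ and $Y$ exchanged. Put $l^*=f(X^c)+g(Y^c)\geq l$ and
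$$q=(f\one_{X^c})*(g_1\one_Y)+(f_1\one_X)*(g\one_{Y^c}).$$
Then $q\leq f*g$ and $q\leq l^*$ everywhere, and we have just shown that $q((X+Y)^c)\geq l^*\eta$.

If $l^*\geq u$, then $\min\{f*g/u,1\}\geq q/l^*$. This gives $\mu(f*g/u)\geq|X+Y|+\eta$, so $\lambda\leq l\leq u$ by (\ref{size-XY}), a contradiction. Thus (a) holds. In particular $q\leq\eta$, so $\mu(f*g/\eta)\geq|X+Y|+l^*$, and (d) follows from (\ref{size-XY}).
\end{proof}

Now fix a real number $s>0$, the \emph{scale}, and write
$$f\circ g=f*g/s.$$
This product is commutative and associative, and it preserves the condition $\|f\|\geq s$. For a finite subgroup $K$, let $P_K(f)$ be the union of the $K$-cosets $Q$ with $f(Q)\geq s$, and let
$$\mu_K(f)=|K|\sum_{Q\in G/K}\min\{f(Q)/s,\,1\}.$$
Comparing one coset at a time, we see that
\begin{equation}\label{light}
\mu_K(f)\geq\mu(f)+\frac{|K|-s}{s}\,f(P_K(f)^c).
\end{equation}
The next lemma lets us split off one factor from a product, possibly after enlarging the subgroup.

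\begin{lemma}\label{lem-step}
Let $K$ be a finite subgroup and let $\|f\|,\,\|g\|\geq s$. Then there is a finite subgroup $L\geq K$ such that
$$P_L(f)+P_L(g)\subseteq P_K(f\circ g)\quad\mbox{ and }\quad\mu_L(f)+\mu_L(g)\leq\mu_K(f\circ g)+2|L|.$$
\end{lemma}

\begin{proof}
Define a weight $\bar f$ on $G/K$ by $\bar f(Q)=f(Q)/s$. Then $\mu_K(f)=|K|\mu(\bar f)$ and $\overline{f\circ g}=\bar f*\bar g$. If $\mu(\bar f)+\mu(\bar g)-\mu(\bar f*\bar g)\leq\frac43$, we can take $L=K$.

Otherwise, apply Lemma \ref{lem-two} to $\bar f$ and $\bar g$ with $u=1$, and take preimages in $G$. We get a finite subgroup $L\geq K$ and $L$-periodic sets $X$ and $Y$ with $f(X^c)+g(Y^c)<s$ and $X+Y\subseteq P_K(f\circ g)$. Hence $P_L(f)\subseteq X$ and $P_L(g)\subseteq Y$, and
$$\mu_L(f)+\mu_L(g)\leq|X|+|Y|+|L|\leq|X+Y|+2|L|\leq\mu_K(f\circ g)+2|L|,$$
as required.
\end{proof}

Repeating this step carries information about a product back to its factors. By (\ref{light}), any weight deleted from one factor reduces the excess available to the others, which keeps the total linear in the number of factors.

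\begin{lemma}\label{lem-back}
Let $f_1,\ldots,f_m$ be weights with $\|f_j\|\geq s$, where $m\geq 1$. Put $w_j=f_1\circ\ldots\circ f_j$ and $\sigma_j=\mu(f_1)+\ldots+\mu(f_j)$, and suppose $\mu(w_j)\geq\sigma_j-b$ for all $j$. Let $K$ be a finite subgroup with $|K|>s$, let $\beta\geq|K|/(|K|-s)$, and let $E\geq 0$.

(i) If $\mu_K(w_m)\leq\sigma_m-b+E|K|$, then there are $B_j\subseteq G$ with
$$B_1+\ldots+B_m\subseteq P_K(w_m)\quad\mbox{ and }\quad\sum_{j=1}^mf_j(B_j^c)\leq\beta(E+2m-2)s.$$

(ii) If $W$ is finite, nonempty and $K$-periodic, and $\mu(\one_W\circ w_m)\leq|W|+\sigma_m-b+E|K|$, then there are $B_j\subseteq G$ with
$$\one_W\circ w_m\geq 1\mbox{ on }W+B_1+\ldots+B_m\quad\mbox{ and }\quad\sum_{j=1}^mf_j(B_j^c)\leq\beta(E+2m)s.$$
\end{lemma}

\begin{proof}
(i) The hypothesis for $j=1$ shows $b\geq 0$. So for $m=1$, the set $B_1=P_K(f_1)$ works by (\ref{light}). For $m\geq 2$, let $L$ be given by Lemma \ref{lem-step} for $w_{m-1}$ and $f_m$, and note that $\beta\geq|L|/(|L|-s)$. Put $B_m=P_L(f_m)$ and $e=f_m(B_m^c)/(\beta s)$. Then $\mu_L(f_m)\geq\mu(f_m)+e|L|$ by (\ref{light}), so
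$$\sigma_{m-1}-b\leq\mu(w_{m-1})\leq\mu_L(w_{m-1})\leq\sigma_{m-1}-b+(E+2-e)|L|.$$
Thus $E+2-e\geq 0$, and by induction there are sets with $B_1+\ldots+B_{m-1}\subseteq P_L(w_{m-1})$ and $\sum_{j<m}f_j(B_j^c)\leq\beta(E-e+2m-2)s$. Together with $B_m$, they have the required properties.

(ii) Let $g=(s/|K|)\one_W$. Then $(g\circ w_m)(x+K)/s=(\one_W\circ w_m)(x)$ for all $x$. So $\mu_K(g\circ w_m)=\mu(\one_W\circ w_m)$, and $P_K(g\circ w_m)$ is the set where $\one_W\circ w_m\geq 1$. Let $L$ be given by Lemma \ref{lem-step} for $w_m$ and $g$. We have $W\subseteq P_L(g)$, hence $\mu_L(g)\geq|W|$, and therefore $\mu_L(w_m)\leq\sigma_m-b+(E+2)|L|$. Now apply (i) with $L$ and $E+2$.
\end{proof}

We can now prove a weighted form of Theorem \ref{thm-main}. Let $f_1,\ldots,f_n$ be weights with $\|f_j\|\geq s$. For nonempty $J\subseteq\{1,\ldots,n\}$, let $w_J$ be the $\circ$-product of the $f_j$ with $j\in J$, and let $\sigma_J=\sum_{j\in J}\mu(f_j)$. We still write $w_j$ and $\sigma_j$ when $J=\{1,\ldots,j\}$. Put $d=\sigma_n-\mu(w_n)$, and define the \emph{maximal loss} to be
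$$\lambda=\max\bigl\{\mu(w_J)+\mu(f_i)-\mu(w_J\circ f_i)\;\big|\;J\neq\emptyset,\ i\notin J\bigr\}.$$
Adding one index at a time, first to build $J$ and then to complete it, we find that
\begin{equation}\label{partial}
\sigma_J-(|J|-1)\lambda\leq\mu(w_J)\leq\sigma_J-d+(n-|J|)\lambda.
\end{equation}
In particular, $\lambda\geq d/(n-1)$.

\begin{proposition}\label{prop-weights}
If $d\geq 0$ and $\lambda>\frac43s$, then there are a finite subgroup $H$ with $|H|\geq\lambda$ and sets $B_j\subseteq G$ such that
$$\sum_{j=1}^nf_j(B_j^c)<16ns\quad\mbox{ and }\quad w_n\geq\lambda/s\mbox{ on }B_1+\ldots+B_n+H.$$
\end{proposition}

\begin{proof}
Renumber so that the maximal loss is attained for $J=\{1,\ldots,m\}$ and $i=m+1$. Let $H$, $X$ and $Y$ be given by Lemma \ref{lem-two} for $w_m$ and $f_{m+1}$ with $u=s$. Put $h=|H|\geq\lambda$, $W=X+Y$ and $B_{m+1}=Y$. Then $f_{m+1}(B_{m+1}^c)<s$ and
\begin{equation}\label{on-W}
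w_{m+1}\geq(\lambda/s)\one_W.
\end{equation}
Since $h>\frac43s$, we may use Lemma \ref{lem-back} with $K=H$ and $\beta=4$.

\medskip

\textbf{STEP 1: }We treat the first $m$ factors. By Lemma \ref{lem-two}(a), we have $P_H(w_m)\subseteq X$ and $\mu_H(w_m)\leq|X|+h$. By Lemma \ref{lem-two}(b) and (\ref{partial}), it follows that
$$\mu_H(w_m)\leq\mu(w_m)+2h\leq\sigma_m+(n-m+2)h.$$
So Lemma \ref{lem-back}(i) applies with $b=(m-1)h$ and $E=n+1$. It yields sets with $B_1+\ldots+B_m\subseteq X$ and $\sum_{j\leq m}f_j(B_j^c)\leq4(n+2m-1)s$. Thus $B_1+\ldots+B_{m+1}+H\subseteq W$. If $m+1=n$, we are done.

\medskip

\textbf{STEP 2: }We treat the factors indexed by $I=\{m+2,\ldots,n\}$. By (\ref{on-W}), we have $w_n\geq(\lambda/s)\,\one_W\circ w_I$. By Lemma \ref{lem-two}(a) and (c), and by (\ref{partial}),
$$|W|\geq\mu(w_m)+\mu(f_{m+1})-s-h\geq\sigma_{m+1}-(m+1)h.$$
Hence
$$\mu(\one_W\circ w_I)\leq\mu(w_n)\leq\sigma_n\leq|W|+\sigma_I+(m+1)h.$$
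So Lemma \ref{lem-back}(ii) applies with $b=(|I|-1)h$ and $E=n-1$. It yields sets $B_j$, for $j\in I$, such that $w_n\geq\lambda/s$ on $W+\sum_{j\in I}B_j$ and $\sum_{j\in I}f_j(B_j^c)\leq4(n-1+2|I|)s$. As $m+|I|=n-1$, the total weight deleted is less than $(16n-15)s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $f_j=\one_{A_j}$. Then $w_n=r/t$, so $d$ agrees with (\ref{def-d}). If (\ref{bound-main}) fails, then $\lambda\geq d/(n-1)>\frac43s$. Apply Proposition \ref{prop-weights} and put $A'_j=A_j\cap B_j$. This gives (\ref{few-deleted}) and (\ref{inclusion}), while $|H|\geq d/(n-1)$ is (\ref{bound-H}). For $n=2$, Lemma \ref{lem-two} alone suffices, and it gives $l<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all-sizes}]
Let $M=32n$, and suppose $d>M^ns$. Put $\tau=M^{n-2}s$, let $s_1=s_2=\tau$, and let $s_j=\min\{|A_j|,s\}/M$ for $j\geq 3$. Then $s_2\cdots s_n=t$. By (\ref{trivial}), we have $\mu(r/t)\geq|A_1|$, so $|A_2|\geq d/n\geq M\tau$. Hence $Ms_j\leq\min\{|A_j|,M^{n-1}s\}$ for every $j$.

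Work at scale $\tau$ with $f_j=(\tau/s_j)\one_{A_j}$. Then $\|f_j\|\geq\tau$, $\mu(f_j)=|A_j|$ and $w_n=r/t$, and $\lambda\geq d/(n-1)>\frac43\tau$. Proposition \ref{prop-weights} gives (\ref{inclusion}) and (\ref{bound-H}) for $A'_j=A_j\cap B_j$, along with $|A_j\setminus A'_j|<16ns_j=Ms_j/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-removal}]
If some $|A_j|<s$, delete that set. Otherwise, let $n=k-1$ and $f_j=\one_{A_j}$ for $j\leq n$. By hypothesis, $w_n(-A_k)\leq\delta/2$. Thus $\mu(w_n)\leq|G|-|A_k|+\delta/2$, so $d\geq\delta/2$ and $\lambda\geq\delta/(2k)>\frac43s$. By Proposition \ref{prop-weights}, after fewer than $16ks$ deletions from $A_1,\ldots,A_n$, we have $w_n\geq\delta/(2ks)$ on the remaining sumset. This sumset therefore contains at most $ks$ elements of $-A_k$, and we delete their negatives from $A_k$.
\end{proof}

\section{The Proof of Theorem \ref{thm-sharp}}

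So far, each convolution has been truncated at a single height. We now use all heights at once. The argument succeeds because $\frac43<\frac e2$, which enters through the following lemma. Write $x_+=\max\{x,0\}$. For $\eta\geq 0$, define a nondecreasing function of $u>0$ by
$$\psi_\eta(u)=\begin{cases}\eta&\mbox{if }u\leq\eta,\\ 4\eta&\mbox{if }\eta<u\leq\frac32\eta,\\ \frac83u&\mbox{if }u>\frac32\eta.\end{cases}$$
Its integral from $0$ to $u$ equals $\eta u$ for $u\leq\eta$, equals $\frac43u^2$ for $u\geq\frac32\eta$, and is linear in between.

\begin{lemma}\label{lem-calculus}
There are a constant $C_0\geq 0$ and convex, nondecreasing functions $\varphi_0,\varphi_1,\ldots$ on $\R$, vanishing for $x\leq 0$, such that $\varphi_0(x)=x_+$ and, for all $k\geq 0$, $x\in\R$ and $0\leq\eta\leq 1$,
$$\varphi_k(x)\geq x-C_0\quad\mbox{ and }\quad\int_0^\infty\varphi_k(x+1-\psi_\eta(u))\,du\geq\varphi_{k+1}(x).$$
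\end{lemma}

\begin{proof}
Let $p\geq 3$ be an integer, to be chosen below. Put $\varphi_k(x)=x_+^{k+1}/(3^k(k+1)!)$ for $k\leq p-1$, and $\varphi_k=\varphi_{p-1}$ for $k\geq p$. Only finitely many functions occur, so $C_0$ exists. For $k\leq p-2$, the integral inequality follows from $\psi_\eta(u)\leq1+3u$. It remains to choose $p$ so that
$$I:=\int_0^\infty(y-\psi_\eta(u))_+^p\,du\geq(y-1)^p\quad\mbox{ for all }y>1\mbox{ and }0\leq\eta\leq1.$$

Let $q=p+1$. On $0\leq v\leq y$, the function $v(y-v)^p$ increases until $v=y/q$ and then decreases. So if $\eta\geq y/q$, then $I\geq\eta(y-\eta)^p\geq(y-1)^p$. Otherwise $z=q\eta/y$ lies in $[0,1]$, and we have $(y-1)^p\leq(y^q/q)(1-1/q)^p$, while
$$I=\frac{y^q}{q}\left[z\Bigl(1-\frac zq\Bigr)^p+\frac z2\Bigl(1-\frac{4z}q\Bigr)^p+\frac38\Bigl(1-\frac{4z}q\Bigr)^q\right].$$
As $p\rightarrow\infty$, we have $(1-1/q)^p\rightarrow1/e$, and the bracket tends uniformly on $[0,1]$ to
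$$\chi(z)=ze^{-z}+\Bigl(\frac z2+\frac38\Bigr)e^{-4z}.$$
The function $e^{4z}\chi'(z)=(1-z)e^{3z}-1-2z$ vanishes at $0$ together with its derivative, and its second derivative is $(3-9z)e^{3z}$. So it is first positive and then negative, and the minimum of $\chi$ on $[0,1]$ is at an endpoint. Both $\chi(0)=\frac38$ and $\chi(1)$ exceed $1/e$, so any sufficiently large $p$ will do.
\end{proof}

We also use a standard majorization inequality (see \cite{HLP}). Let $\alpha$ and $\gamma$ be bounded measurable functions on $(0,U]$, with $\gamma$ nonincreasing, and let $\varphi$ be convex and nondecreasing. Then
\begin{equation}\label{major}
\int_0^u\alpha\geq\int_0^u\gamma\ \mbox{ for all }u\leq U\quad\mbox{ implies }\quad\int_0^U\varphi(\alpha)\geq\int_0^U\varphi(\gamma).
\end{equation}
Indeed, $\varphi(\alpha)-\varphi(\gamma)\geq\varphi'(\gamma)(\alpha-\gamma)$, where $\varphi'$ is the right derivative. As $\varphi'(\gamma)$ is nonnegative and nonincreasing, integration by parts gives (\ref{major}).

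\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $C_1=C_0+3$ and $C=2C_1+1$, and put
$$R=20n(2n)^n,\qquad\theta=\frac1{8n(1+R)^n},\qquad M=R/\theta.$$
Implied constants depend only on $n$. We take $C(n)$ large enough that $C(n)s$ exceeds every quantity of size $O(s)$ met below. Let $f_j=\one_{A_j}$. The notation $w_J$ refers to the scale $s$, and $w_J^\tau=(s/\tau)^{|J|-1}w_J$ denotes the same product at scale $\tau$.

Assume $d>(n+C)s$, and put $\xi=d/(n+C_1)$, so that $\xi\geq(1+1/n)s$. It suffices to find a finite subgroup $H$ with $|H|\geq\xi$ such that (\ref{inclusion}) holds after $O(s)$ deletions.

\medskip

\textbf{STEP 1: }We reduce to the case of small losses. Let $s\leq\tau\leq18Ms$. Since $w_n^\tau\leq w_n$, the deficiency at scale $\tau$ is at least $d$. So if the maximal loss at scale $\tau$ exceeds $\frac43\tau$, then Proposition \ref{prop-weights} completes the proof, with $|H|\geq d/(n-1)$. We may therefore assume that it is at most $\frac43\tau$ for each such $\tau$. Then $d\leq\frac43(n-1)s$, which implies $n\geq3$ and $\xi\leq\frac43s$. Moreover, (\ref{partial}) gives
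\begin{equation}\label{regular}
\sigma_J-\frac43n\tau\leq\mu(w_J^\tau)\leq\sigma_J+\frac43n\tau\quad\mbox{ for }s\leq\tau\leq18Ms.
\end{equation}
For any weight $w$, the sum of those values of $w$ that are at most $1$ is at most $2(\mu(w)-\mu(w/2))$. If $|J|\geq2$, then $w_J^\tau/2\geq w_J^{2\tau}$, so (\ref{regular}) implies
\begin{equation}\label{low}
w_J^\tau\bigl(\{x\mid w_J^\tau(x)\leq1\}\bigr)\leq8n\tau\quad\mbox{ for }|J|\geq2\mbox{ and }s\leq\tau\leq9Ms.
\end{equation}
Consequently, for every $j$ (trivially so for $j=1$), we have
\begin{equation}\label{dilate}
\mu((2n)^nw_j)\leq\sigma_j+Rs/2.
\end{equation}

\medskip

\textbf{STEP 2: }We show that there are an index $j\leq n-2$, a subgroup $H$ of finite order $h\geq\xi$, and finite nonempty $H$-periodic sets $X$ and $Y$, such that
\begin{gather}
w_j(X^c)\leq Ms,\qquad|A_{j+1}\setminus Y|\leq Ms,\qquad|Y\setminus A_{j+1}|\leq h-\xi,\label{conf1}\\
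|X|\leq\sigma_j+Ms+h,\qquad|X+Y|\geq|X|+|Y|-h,\qquad Mw_{j+1}\geq\one_{X+Y}.\label{conf2}
\end{gather}

Suppose not. Let $U=Rs$ and $v=s/n$. Let $S=\{x\mid w_{n-1}(x)>1\}$ and $T=w_{n-1}(S^c)$. Then $\mu(w_{n-1})=|S|+T$, and $T\leq8ns$ by (\ref{low}). For $1\leq j\leq n-1$ and a weight $f$, put
\begin{align*}
T_j(f)&=(f\circ\one_{A_{j+1}}\circ\ldots\circ\one_{A_{n-1}})(S^c),\\
\delta_j(f)&=\|f\|+\sigma_{n-1}-\sigma_j-|S|.
\end{align*}
Thus $T_j$ is linear and monotone, and $T_j(w_j)=T$. Let $\mathcal F_j$ be the set of weights $f$ with $f\leq\min\{1,(2n)^{j-1}w_j\}$. Since $|S|\geq\sigma_{n-1}-10ns$, it follows from (\ref{dilate}) that $\delta_j(f)\leq U$ for $f\in\mathcal F_j$. We claim that, with $k=n-1-j$,
\begin{equation}\label{claim}
T_j(f)\geq\xi\,\varphi_k\!\left(\frac{\delta_j(f)-k(\xi+2v)}{\xi}\right)-\theta(1+R)^kT\quad\mbox{ for all }f\in\mathcal F_j.
\end{equation}

For $k=0$, this follows from $f(S^c)\geq(\|f\|-|S|)_+$. Let $k\geq1$, assume the claim for $k-1$, and let $f\in\mathcal F_j$. Put
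$$\tilde f=f+\theta w_j,\qquad F=\tilde f*\one_{A_{j+1}},\qquad\lambda(u)=\mu(\tilde f)+|A_{j+1}|-\mu(F/u).$$
The term $\theta w_j$ is included so that Lemma \ref{lem-two}(a) will control all of $w_j$. Note that $\|\tilde f\|\geq\theta|A_1|\geq U$ and $F\leq2(2n)^{j-1}s\,w_{j+1}$.

Whenever $0<u\leq U$ and $\lambda(u)>\frac43u$, Lemma \ref{lem-two} provides $H$, $X$, $Y$ and a number $\eta_u\geq\lambda(u)$ with $\lambda(\eta_u)\leq\eta_u$. If $\eta_u>\xi$, then its parts (a)--(c), together with (\ref{dilate}), give (\ref{conf1}) and (\ref{conf2}), contrary to our supposition. So the supremum $\eta$ of the numbers $\eta_u$ (taken to be $0$ if there are none) satisfies $\eta\leq\xi$, and
$$\lambda(u)\leq\max\Bigl\{\frac43u,\,\eta\Bigr\}\quad\mbox{ for }0<u\leq U.$$
The function
$$u\lambda(u)=u\bigl(\mu(\tilde f)+|A_{j+1}|\bigr)-\sum_x\min\{F(x),u\}$$
is continuous and convex. It vanishes at $0$, is at most $\eta^2$ at $\eta$, and is at most $\frac43u^2$ for $\frac32\eta\leq u\leq U$. Therefore
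\begin{equation}\label{profile}
u\lambda(u)\leq\int_0^u\psi_\eta\quad\mbox{ for }0<u\leq U.
\end{equation}

Now cut $F$ into layers. For $0<u\leq v$, let $F_u=\min\{F/v,1\}$, and for $u>v$, let $F_u$ be the indicator function of $\{x\mid F(x)\geq u\}$. Since $F_u\leq F/v$, every $F_u$ lies in $\mathcal F_{j+1}$. For $u\geq v$, we have $\int_0^uF_y\,dy=\min\{F,u\}$. As $\mu(\tilde f)\geq\|f\|$, it follows that
$$\int_0^u\delta_{j+1}(F_y)\,dy\geq\int_0^u\bigl(\delta_j(f)-2v-\psi_\eta(y)\bigr)\,dy\quad\mbox{ for }0<u\leq U.$$
Here we used (\ref{profile}) for $u\geq v$, and the bounds $\lambda(v)\leq\eta+2v$ and $\psi_\eta\geq\eta$ for $u\leq v$.

Let $x=(\delta_j(f)-k(\xi+2v))/\xi$. The induction hypothesis and (\ref{major}) now give
\begin{align*}
T_j(f)+\theta T&=\frac1sT_{j+1}(F)\geq\frac1s\int_0^UT_{j+1}(F_u)\,du\\
&\geq\frac\xi s\int_0^U\varphi_{k-1}\bigl(x+1-\psi_\eta(u)/\xi\bigr)\,du-R\theta(1+R)^{k-1}T.
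\end{align*}
The last integrand vanishes for $u\geq U$, since there $\psi_\eta(u)\geq U\geq\delta_j(f)$. Also $\psi_\eta(u)/\xi=\psi_{\eta/\xi}(u/\xi)$. By Lemma \ref{lem-calculus}, the integral is thus at least $\xi\varphi_k(x)$. Since $\xi\geq s$, this proves (\ref{claim}).

Apply (\ref{claim}) with $j=1$ and $f=\one_{A_1}$. As $\theta(1+R)^nT\leq s$, we obtain
$$T\geq\sigma_{n-1}-|S|-(n-2+C_0)\xi-3s.$$
Adding the last summand loses at most $\frac43s$, by STEP 1. Hence
$$d\leq\sigma_{n-1}-|S|-T+\frac43s\leq(n-2+C_0)\xi+\frac{13}3s<(n+C_1)\xi=d.$$
This contradiction establishes (\ref{conf1}) and (\ref{conf2}).

\medskip

\textbf{STEP 3: }We deduce (\ref{inclusion}) for the subgroup $H$ just found. The argument depends on its order.

\medskip

\emph{CASE 3.1:} $h\geq4Ms$. We use Lemma \ref{lem-back} at scale $\tau=2Ms$, with $K=H$, $\beta=2$ and $b=\frac43n\tau$, as (\ref{regular}) allows. In this case only, $\circ$, $P_H$ and $\mu_H$ refer to the scale $\tau$.

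Since $w_j^\tau(X^c)\leq Ms<\tau$, we have $P_H(w_j^\tau)\subseteq X$ and $\mu_H(w_j^\tau)\leq|X|+h\leq\sigma_j+O(h)$. By Lemma \ref{lem-back}(i), we can make $O(s)$ deletions so that $A'_1+\ldots+A'_j\subseteq X$. Let $A'_{j+1}=A_{j+1}\cap Y$ and $W=X+Y$. From (\ref{conf1}), (\ref{conf2}) and (\ref{regular}), we get $|W|\geq\sigma_{j+1}-O(h)$. The set $I=\{j+2,\ldots,n\}$ is nonempty, so (\ref{conf2}) gives
$$\one_W\circ w_I^\tau\leq M(s/\tau)^{|I|}w_n\leq w_n.$$
Hence $\mu(\one_W\circ w_I^\tau)\leq\sigma_n\leq|W|+\sigma_I+O(h)$. By Lemma \ref{lem-back}(ii), a further $O(s)$ deletions give $w_n\geq1$ on $W+\sum_{i\in I}A'_i$, and (\ref{inclusion}) follows.

\medskip

\emph{CASE 3.2:} $h<4Ms$. Let $A=A_{j+1}$, $B=A_n$ and $F=\one_A*\one_B$. We first make $O(s)$ deletions from $A$ and $B$ so that
\begin{equation}\label{pair}
F\geq s\quad\mbox{ on }W:=A'+B'+H.
\end{equation}

The weight $q=\one_Y*\one_B$ is constant on $H$-cosets, and $q-h\leq F\leq q+Ms$ by (\ref{conf1}). Every coset in $Y$ contains at least $s$ elements of $A$, so $q(Q)\leq(h/s)F(Q)$ for every $H$-coset $Q$. Where $q\geq2h$, we have $F\geq s$, and by (\ref{regular}) there are at most $|A|+|B|+O(s)$ such points. Where $q<2h$, we have $F\leq9Ms$, and by (\ref{low}) these values of $F$ sum to $O(s^2)$. Altogether,
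\begin{equation}\label{q-small}
\mu(q/(2h))\leq|A|+|B|+O(s).
\end{equation}
Let $f=\one_B*\one_H/s$ and $u=2h^2/s=O(s)$. Then $\mu(f)=\mu_H(\one_B)$ and $f*\one_Y/u=q/(2h)$, while $\|f\|,\,|Y|\geq u$.

Suppose $\mu(f)+|Y|-\mu(q/(2h))>\frac43u$. Then Lemma \ref{lem-two} gives sets $X'$ and $Y'$ with $f(G\setminus X')+|Y\setminus Y'|<u$ and $q\geq2h$ on $X'+Y'$, hence also on $X'+Y'+H$. So (\ref{pair}) holds for $A'=A\cap Y'$ and $B'=B\cap(X'+H)$. Here $|A\setminus A'|\leq Ms+u$ and $|B\setminus B'|\leq(s/h)f(G\setminus X')\leq u$.

Otherwise, (\ref{q-small}) and $|Y|\geq|A|-Ms$ give $\mu_H(\one_B)-|B|=O(s)$. Let $\gamma=(h-s)/2\geq s/(2n)$. Delete from each of $A$ and $B$ its intersection with every $H$-coset in which it has at most $h-\gamma$ elements. Then (\ref{pair}) holds by the pigeonhole principle. By (\ref{conf1}), we have deleted at most $Ms+h^2/\gamma=O(s)$ elements of $A$. Each coset contributes nonnegatively to $\mu_H(\one_B)-|B|$, and one containing $m\leq h-\gamma$ elements of $B$ contributes at least $\gamma m/h$. So we have deleted $O(s)$ elements of $B$ as well.

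With (\ref{pair}) established, let $K\geq H$ be the stabilizer of the nonempty set $W$, and let $I$ consist of all indices other than $j+1$ and $n$. Kneser's Theorem gives $|W|\geq|A|+|B|-O(|K|)$, and (\ref{pair}) gives $\one_W\circ w_I\leq w_n$. Hence
$$\mu(\one_W\circ w_I)\leq\sigma_n\leq|W|+\sigma_I+O(|K|).$$
Since $|K|\geq(1+1/n)s$, Lemma \ref{lem-back}(ii) applies at scale $s$, with $\beta=n+1$ and $b=\frac43ns$. After $O(s)$ more deletions, we have $w_n\geq1$ on $W+\sum_{i\in I}A'_i$. This is (\ref{inclusion}), and the theorem is proved.
\end{proof}

\end{document}
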